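\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}\newcommand{\bC}{\mathbb{C}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bS}{\mathbb{S}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cG}{\mathcal{G}}\newcommand{\bfP}{\mathbf{P}}
\newcommand{\cc}{\mathsf{c}}\newcommand{\bid}{\mathbf{1}}
\newcommand{\mm}{\mathbf{m}}\newcommand{\nn}{\mathbf{n}}\newcommand{\nb}{\bar{\mathbf{n}}}
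\newcommand{\dd}{\mathbf{d}}\newcommand{\bt}{\mathbf{t}}
\newcommand{\ord}{\mathrm{ord}}\newcommand{\padic}{p\text{-}\mathrm{adic}}
\newcommand{\tp}[1]{{}^t\!#1}
\newenvironment{bsm}{\left[\begin{smallmatrix}}{\end{smallmatrix}\right]}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Her}{Her}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\diag}{diag}

\title[$p$-adic $L$-functions for $\GSp(4)\times\GL(2)$]{A short construction of $p$-adic $L$-functions for $\GSp(4)\times\GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Z.~Liu's theorem on the cyclotomic $p$-adic $L$-function of a $p$-ordinary Siegel cusp form of genus two and a $p$-ordinary elliptic cusp form. The zeta integral at $p$ is determined by its equivariance and Tate's functional equation. We also remove the local hypothesis from the non-vanishing part of the theorem.
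\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Pi$ and $\pi$ be cuspidal automorphic representations of $\GSp(4,\bA)$ and $\GL(2,\bA)$ whose central characters $\omega_\Pi,\omega_\pi$ have finite order, and let $p$ be an odd prime. Starting from Furusawa's integral \cite{Fu}, Z.~Liu \cite{Liu} showed that in the ordinary case the twisted critical values of their degree eight $L$-function are interpolated by a $p$-adic measure. We give a shorter proof of this result, in the following form.

\begin{thm}\label{thm:intro}
Suppose that $\Pi$ is tempered. Let $\varphi\in\Pi$ and $f\in\pi$ be non-zero $p$-ordinary holomorphic forms of weights $(l_1,l_2)$ and $l$ with algebraic Fourier coefficients, fixed by $\begin{bsm}\bid_2&\Sym_2(\hat\bZ)\\0&\bid_2\end{bsm}$ and $\begin{bsm}1&\hat\bZ\\0&1\end{bsm}$ respectively. Suppose that
\[
l_0:=\min\{-l_1+l_2+l,\ l_1+l_2-l\}\geq3,
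\]
and let $\epsilon\in\{0,1\}$ have the parity of $\kappa:=l_1+l_2+l$. Choose
\begin{itemize}
\item[--] a positive definite matrix $\bS=\begin{bsm}\mathsf a&\mathsf b/2\\ \mathsf b/2&\cc\end{bsm}$ with $\mathsf a,\mathsf b,\cc\in\bZ$;
\item[--] a unitary Hecke character $\Lambda$ of $\cK=\bQ(\sqrt{-\det\bS})$;
\item[--] a finite set $S\ni p,\infty$ of places outside which $\varphi,f,\Lambda$ are spherical, $\cc$ is a unit, and $4\det\bS$ generates the discriminant of $\cK_v/\bQ_v$;
\item[--] an open subgroup $U^p\subset\hat\bZ^{p,\times}$ containing $\prod_{v\notin S}\bZ_v^\times$.
\end{itemize}
\begin{enumerate}
\item[(i)] There is a $\bar\bQ_p$-valued measure $\cL^S_{\Pi,\pi}$ on $\cG=\bQ^\times_{>0}\backslash\bA_f^\times/U^p$ with the following property. For every finite order character $\chi$ of $\bQ^\times\backslash\bA^\times/U^p$ and every integer $k$ with
\begin{equation}\label{eq:crit}
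2-\tfrac{l_0}2\leq k+\tfrac\epsilon2\leq\tfrac{l_0}2-1,
\end{equation}
the value $\cL^S_{\Pi,\pi}\big((\chi|\cdot|^k)_{\padic}\big)$ is the algebraic number
\[
\frac{B^\dagger_{\bS,\Lambda}(\varphi)\,W_\cc(f)}{\bfP(\varphi,\varphi)\,\bfP(f,f)}\;I_\infty(k)\;
E_p\big(k+\tfrac\epsilon2,\tilde\Pi\times\tilde\pi\times\chi\big)\,
L^S\big(k+\tfrac\epsilon2,\tilde\Pi\times\tilde\pi\times\chi\big).
\]
The periods are defined in \eqref{eq:periods}, \eqref{eq:dagger} and \eqref{eq:Pet}, the archimedean integral $I_\infty$ in \eqref{eq:Iinf}, and the modified Euler factor $E_p$ in \eqref{eq:Ep}.
\item[(ii)] If $l_1=l_2=l$, then {\rm(i)} holds with
\[
I_\infty(k)=2^{-6}\,i^\epsilon\,\cc\sqrt{\det\bS}\;E_\infty\big(k+\tfrac\epsilon2,\tilde\Pi\times\tilde\pi\times\chi\big),
\]
where $E_\infty$ is the modified Euler factor \eqref{eq:Einf}.
\item[(iii)] Given $\varphi$, one can choose $(\bS,\Lambda)$ and $f$ so that $B^\dagger_{\bS,\Lambda}(\varphi)\,W_\cc(f)\neq0$.
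\end{enumerate}
\end{thm}

\begin{rmk}
This is \cite[Theorem 1.0.1]{Liu}, except that part (iii) is stated there only for $\Pi_p$ not of type IIa or IVa. In both statements the denominator in (i) is understood to be non-zero. Three normalizations need comment.

First, Haar measures and local functionals are left open in \cite{Liu}. They only affect constants independent of $(k,\chi)$, and we fix these so that the values are algebraic. Second, we divide by $\bQ^\times_{>0}$ in $\cG$ so that every pair $(k,\chi)$ defines a character. Third, $I_\infty$ is formed with Liu's section and test vectors, but two elementary factors differ from \cite[Theorem 4.2.1]{Liu}. We have $\chi_\infty(-1)$ in place of $(-1)^k$, which amounts to translating the measure by $-1\in\cG$. Also, the power of $2$ in the constant \eqref{eq:Ct} is printed there as $2^{3s+3(t-1)/2}$. This agrees with ours when $k+\frac\epsilon2\geq\frac12$. For the other $k$ it has to be corrected to $2^{3t-6}$, both for Shimura's formula \eqref{eq:Winf} to hold and for (i) and (ii) to be compatible.
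\end{rmk}

\begin{rmk}
Furusawa's integral was used for $p$-adic interpolation by Agarwal \cite{Ag}, without the cyclotomic variable. The sequel \cite{Liu2} extends the theorem to Hida families, using the local sections of \cite{Liu}, and evaluates $I_\infty$ for all weights. We do not treat these extensions. The constructions in \cite{LPSZ,LoRi,GR} start from Novodvorsky's integral, involve different periods, and rely on higher Hida or Coleman theory.
\end{rmk}

The longest part of Liu's proof is the evaluation of the zeta integral at $p$ \cite[\S\S2.6, 2.7, 4.2]{Liu}. The domain is cut into three regions, two of which are shown by estimates to be negligible. On the third, the Bessel function of the ordinary vector is computed from an induced model. This uses the classification of Bessel and toric functionals, and treats split and non-split $p$ separately.

We replace these steps by a uniqueness argument. Evaluated on the ordinary vector, the zeta integral is a distribution on $\bQ_p\times M_2(\bQ_p)$, equivariant under a Borel subgroup. For $\mathrm{Re}(s)\gg0$ no such distribution is supported on the singular set. Tate's functional equation then converts the section needed for interpolation into a section supported near a single point, at the cost of three $\gamma$-factors. For that section the zeta integral is a Gauss sum, which gives the fourth $\gamma$-factor. The same one-point section handles the ramified places. No model of $\Pi_p$ is needed, and the splitting of $p$ in $\cK$ plays no role.

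The other steps also become shorter. Our section at $p$ has bounded level in the Siegel Levi subgroup, so only the Siegel $U_p$-operator enters the interpolation. The archimedean integral reduces to gamma and beta integrals. Algebraicity follows from multiplicity one for $\GSp(4)$, which is part of the classification \cite{GT} already used in \cite{Liu}, and needs no non-vanishing of $L$-values.

The global framework is Liu's. In particular, we take from \cite{Liu} the use of big-cell sections on $\GU(3,3)$, the archimedean sections, the limit over translates of the ordinary vector, and the congruence that ends the proof of Proposition~\ref{prop:measure}. Deducing local identities from the uniqueness of equivariant distributions is Weil's idea \cite{We}, and the second half of the proof of Proposition~\ref{prop:unique} follows the treatment of principal series in \cite{GJ}. Open orbits are used in a related way in \cite{Lo,LLSS}. The level-lowering argument goes back to Hida \cite{Hi}; see also \cite{Pa}.

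\vspace{1em}
\noindent{\bf Notation.} We fix embeddings of $\bar\bQ$ into $\bC$ and $\bar\bQ_p$. Let $\psi$ be the character of $\bQ\backslash\bA$ with $\psi_\infty(x)=e^{2\pi ix}$. Put $\chi_s=\chi|\cdot|^s$ and $(\chi|\cdot|^k)_{\padic}(x)=\chi_k(x)x_p^k$ for $x\in\bA_f^\times$. In local arguments we omit the subscript $v$ from characters. On $\bQ_v$ we use the self-dual measure $dx$ and $d^\times x=dx/|x|$. With $\hat\Psi(y)=\int\Psi(x)\psi(xy)\,dx$, Tate's functional equation reads
\begin{equation}\label{eq:Tate}
\int\Psi(x)\mu(x)\,d^\times x=\gamma(0,\mu)^{-1}\int\hat\Psi(x)\mu(x)^{-1}\,dx.
\end{equation}

The groups $\GSp(2n)$ and $\GU(n,n)$ are defined by $\begin{bsm}0&\bid_n\\-\bid_n&0\end{bsm}$ and have similitude character $\nu$. We write $J=\begin{bsm}0&\bid_n\\ \bid_n&0\end{bsm}$, $A^*=\tp{\bar A}$, and $[\mathsf G]=\mathsf G(\bQ)\bR_{>0}\backslash\mathsf G(\bA)$ for a similitude group $\mathsf G$. Matrix units are denoted by $E_{ij}$. A vector-valued modular form is identified with the automorphic form given by its highest weight coordinate, and is called \emph{algebraic} if its Fourier coefficients are.

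At finite places, Haar measures give algebraic volume to compact open subgroups. At infinity we use Lebesgue measure on vector groups, total mass one on compact groups, and $\det(y)^{-n-1}dx\,dy$ on the Siegel half-space of genus $n$. The symbol $\doteq$ means equality up to a factor in $\bar\bQ^\times$ independent of $s$, $k$ and $\chi$.

\section{Furusawa's formula and the local zeta integrals}

\subsection{The integral representation}

\subsubsection{The groups}
Put
\[
\alpha=\frac{\mathsf b+\sqrt{\mathsf b^2-4\mathsf a\cc}}{2\cc},\qquad
\Delta=-(\alpha-\bar\alpha)^2=\frac{4\det\bS}{\cc^2},\qquad u_0=(\alpha,1),\qquad u=(-\alpha,-1,1).
\]
Define $\imath:\cK\to M_2(\bQ)$ by $u_0\,\imath(z)=zu_0$. Let $G=\GU(3,3)$, with Siegel parabolic subgroup $Q$, and write
\[
\mm(A,\nu)=\begin{bmatrix}A&0\\0&\nu(A^*)^{-1}\end{bmatrix},\quad
\nn(X)=\begin{bmatrix}\bid_3&X\\0&\bid_3\end{bmatrix},\quad
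\nb(X)=\begin{bmatrix}\bid_3&0\\X&\bid_3\end{bmatrix},\quad
w=\begin{bmatrix}0&-\bid_3\\ \bid_3&0\end{bmatrix},
\]
and $\dd(x)=\mm(x\bid_3,x)$. For $m=\mm(A,\nu)$ put $X\cdot m=\nu^{-1}A^*XA$, so that $\nb(X)m=m\,\nb(X\cdot m)$. For the trace form, $\Her_3$ is the orthogonal sum of $V_0=\{\diag(X',x):X'\in\Sym_2,\ x\in\bQ\}$ and the space $V_1$ of matrices
\[
X(y,T)=\begin{bmatrix}\frac{(\alpha-\bar\alpha)y}{2}\begin{bsm}0&-1\\1&0\end{bsm}&-\tp Tu_0^*\\[1ex]-u_0T&0\end{bmatrix},\qquad y\in\bQ,\ T\in M_2(\bQ).
\]
We write $\beta=\beta_0+\beta_1$ for the corresponding decomposition of $\beta\in\Her_3$.

Embed $H=\{(g,h)\in\GSp(4)\times\GU(1,1):\nu_g=\nu_h\}$ in $G$, with $g$ acting on the coordinates $1,2,4,5$ and $h$ on $3,6$. Then $H\cap Q=MN$ with $N=\nn(V_0)$, and we put $\bar N=\nb(V_0)$. The Levi subgroup $M$ is the semidirect product of the torus of elements $\bt(z)=\mm(\diag(\imath(z),z),z\bar z)$ and the group $M'\cong\GL(1)\times\GL(2)$ of elements
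\[
m_{y,T}=\mm(\diag(T,\nu),\nu),\qquad\nu=y^{-1}\det T.
\]
Note that $\dd(x)=m_{x,x\bid_2}$. Let $\delta(m)$ be the modulus character of $MN$, which is also the Jacobian of $X\mapsto X\cdot m$ on $V_0$. Matrix multiplication gives
\begin{equation}\label{eq:action}
(u^*u)_1=X(1,\bid_2),\qquad X(y,T)\cdot m_{y',T'}=X(yy',TT'),\qquad\delta(m_{y,T})=|y^2\det T|.
\end{equation}
Finally, let $R=\{\bt(z)\nn(X):X\in V_0,\ uXu^*=0\}$. It projects isomorphically onto the Bessel subgroup $R_\bS\subset\GSp(4)$.

\subsubsection{Bessel and Whittaker periods}\label{sec:periods}
For $A\in\GL(2)$ put $[A]=\diag(A,\det A\cdot\tp A^{-1})$. Let $\Lambda_\bS$ be the character $[\imath(z)]\begin{bsm}\bid_2&X\\0&\bid_2\end{bsm}\mapsto\Lambda(z)\psi(\Tr\bS X)$ of $R_\bS(\bA)$. We may assume that $\Lambda$ extends $\omega_\Pi$, since otherwise there is no Bessel period. Define
\begin{equation}\label{eq:periods}
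B_{\bS,\Lambda}(\varphi)=e^{2\pi\Tr\bS}\int_{[R_\bS]}\varphi(r)\Lambda_\bS(r)^{-1}dr,\qquad
W_\cc(f)=e^{2\pi\cc}\int_{\bQ\backslash\bA}f\big(\begin{bsm}1&x\\0&1\end{bsm}\big)\psi(-\cc x)\,dx.
\end{equation}
The exponentials make these periods algebraic on algebraic forms.

Write $\Lambda_\infty(z)=(z/|z|)^{r_\Lambda}$. For holomorphic $\varphi$, the first integral projects the Fourier coefficients of index $\bS$ to an eigenspace of $\imath(\bC^\times)$ in the binary forms of degree $l_1-l_2$. This eigenspace is zero unless $|r_\Lambda|\leq l_1-l_2$. In that case it is spanned by one product of non-real linear forms, whose highest weight coordinate is non-zero. Hence $g_\infty\mapsto B_{\bS,\Lambda}(g_\infty\varphi)$ is $B_{\bS,\Lambda}(\varphi)$ times a function independent of $\varphi$. If $B_{\bS,\Lambda}$ vanishes on $\Pi$, the zero measure satisfies (i) and (ii). We therefore assume that it does not.

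Choose a unitary Hecke character $\Upsilon$ of $\cK$ that extends $\omega_\pi$ and is unramified outside $S$. This is possible because $\bA^\times\cap\cK^\times\prod_{v\notin S}\mathcal O_{\cK,v}^\times=\bQ^\times\prod_{v\notin S}\bZ_v^\times$. Put $\Xi(z)=\Lambda\Upsilon(\bar z)^{-1}$, and extend $f$ to $\GU(1,1)$ by $f^\Upsilon(zh)=\Upsilon(z)f(h)$. We regard $\sigma=\Pi\otimes\pi=\bigotimes_v\sigma_v$ as a representation of $H(\bA)$, with $\phi=\varphi\otimes f$ giving the cusp form
\[
\phi(g,h)=\varphi(g)\,f^\Upsilon(h)\,\Xi(\det h)^{-1}.
\]
Let $\cB(\phi)$ be the product of the two integrals in \eqref{eq:periods}, without the exponentials. Then
\begin{equation}\label{eq:Bequiv}
\cB(\bt(z)\nn(X)\phi)=\Lambda\Upsilon\Xi^{-2}(z)\,\psi(\cc\,uXu^*)\,\cB(\phi)\qquad(X\in V_0(\bA)).
\end{equation}
By uniqueness of local Whittaker and Bessel functionals \cite{NPS}, we have $\cB=\bigotimes_v\cB_v$. We scale the archimedean factor so that $\cB_\infty(\phi_\infty)=e^{-2\pi(\Tr\bS+\cc)}$ on the holomorphic vector.

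\subsubsection{The formula}
Let $I(s)=\bigotimes_vI_v(s)$ be the space of smooth functions on $G(\bA)$ with $F(qg)=\xi_s(q)F(g)$, where
\[
\xi_s(q)=\Xi(\det A)\,\chi_{s+3/2}(\det A/\det D)\qquad\text{for }q=\begin{bsm}A&*\\0&D\end{bsm}\in Q(\bA).
\]
Put $E(g;F)=\sum_{x\in Q(\bQ)\backslash G(\bQ)}F(xg)$ and $d^S(s)=\prod_{j=1}^3L^S(2s+j,\Xi_\bQ\chi^2\eta_{\cK/\bQ}^{j-1})$. Here $\Xi_\bQ=\Xi|_{\bA^\times}$, and $\eta_{\cK/\bQ}$ is the quadratic character of $\cK$. Choose $\gamma\in\Un(3,3)(\bQ)$ with lower half
\[
\begin{bmatrix}0&0&0&1&-\bar\alpha&0\\0&0&0&0&1&1\\-\alpha&-1&1&0&0&0\end{bmatrix}.
\]
If $(C,D)$ denotes this $3\times6$ matrix, then
\begin{equation}\label{eq:rankone}
\det(CX+D)=uXu^*,\qquad(CX+D)^{-1}C=(uXu^*)^{-1}u^*u.
\end{equation}
For $\mathrm{Re}(s)\gg0$ we have an $H(\bQ_v)$-invariant pairing on $I_v(s)\times\sigma_v$,
\[
Z_v(F,\phi)=\int_{R(\bQ_v)\backslash H(\bQ_v)}F(\gamma h)\,\cB_v(h\phi)\,dh,
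\]
in which the integration over $\Un(1,1)$ is performed first. The following combination of results of Garrett and Furusawa appears in \cite{Sa} and \cite{Liu}. We recall how it is derived.

\begin{thm}\label{thm:integral}
Let $F$ and $\phi$ be factorizable and spherical outside $S$, with $F_v(1)=1$ for $v\notin S$. For $\mathrm{Re}(s)\gg0$,
\[
d^S(s)\int_{[H]}E(h;F)\phi(h)\,dh\doteq L^S\big(s+\tfrac12,\tilde\Pi\times\tilde\pi\times\chi\big)\prod_{v\in S}Z_v(F_v,\phi_v)\prod_{v\notin S}\cB_v(\phi_v).
\]
\end{thm}

\begin{proof}
Write $\gamma=\gamma_0\eta$, where $\gamma_0$ is obtained by replacing $\alpha$ by $0$, and $\eta=\mm(\bid_3+\alpha E_{21},1)\in\Un(2,2)$. Integrate $E((g,h);F)f^\Upsilon(h)\Xi(\det h)^{-1}$ over the $h$ with $\nu_h=\nu_g$, modulo $\Un(1,1)(\bQ)$. By the pullback formula \cite{Ga}, \cite[\S22]{Sh97}, the result is the Klingen Eisenstein series on $\GU(2,2)$ attached to
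\[
F^\flat(g)=\int_{\nu_h=\nu_g}F(\gamma_0(g,h))\,f^\Upsilon(h)\,\Xi(\det h)^{-1}dh.
\]
Let $q$ lie in the Klingen parabolic subgroup, with Levi component $(z,h)$, and let $h'$ be $h$ with its off-diagonal entries negated. Then $\gamma_0(q,h')\gamma_0^{-1}$ lies in $Q$, and $\xi_s$ takes on it the value $\Xi(z\det h)\chi_{s+3/2}(z\bar z/\nu_h)$. So $F^\flat$ lies in the normalized induction of $\Xi\,(\chi_s\circ\Nm)\boxtimes\pi^\Upsilon(\chi_s^{-1}\circ\nu)$.

Furusawa's basic identity (\cite[Theorem 2.4]{Fu}, reviewed in \cite[\S2.5]{PS}) says that the integral of this Eisenstein series against $\varphi$ is
\[
\int_{R_\bS(\bA)\backslash\GSp(4,\bA)}W^\flat(\eta g)\,e^{-2\pi\Tr\bS}B_{\bS,\Lambda}(g\varphi)\,dg,\qquad
W^\flat(g)=\int_{\bQ\backslash\bA}F^\flat(\nn(xE_{22})g)\psi(\cc x)\,dx.
\]
By the transformation law above, $W^\flat$ is obtained from $F^\flat$ by replacing $f^\Upsilon$ by its Whittaker function for $\psi(\cc\,\cdot)$. The integral is therefore $\prod_vZ_v$.

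For $v\notin S$ put $L_v'=L_v(s+1,\mathrm{BC}(\pi)\times\Upsilon^{-1}\Xi\,(\chi\circ\Nm))$. Furusawa's unramified computation \cite[\S3]{Fu} multiplies the value of the integrand at the identity by
\[
\frac{L_v(s+\frac12,\tilde\Pi\times\tilde\pi\times\chi)}{L_v(2s+1,\Xi_\bQ\chi^2)\,L_v'}.
\]
That value is a spherical doubling integral for $\Un(1,1)$. It equals
\[
\frac{L'_v}{L_v(2s+2,\Xi_\bQ\chi^2\eta_{\cK/\bQ})\,L_v(2s+3,\Xi_\bQ\chi^2)}\;\cB_v(\phi_v)
\]
by \cite[Proposition 3]{LR}; see also \cite[\S3]{Sa}, which includes the primes ramified in $\cK$.
\end{proof}

\subsection{The archimedean zeta integral}\label{sec:arch}
Write $\Xi_\infty(z)=(z/|z|)^r$, so that $r\equiv\kappa\bmod2$. For $t\equiv r\bmod2$ put
\begin{equation}\label{eq:Ct}
C_t(s)=\frac{2^{3t-6}\,i^t\,\pi^{3a-3}}{\Gamma(a)\Gamma(a-1)\Gamma(a-2)},\qquad a=s+\frac{t+3}2.
\end{equation}
Let $F^t\in I_\infty(s)$ be the section given on $g=\begin{bsm}*&*\\C&D\end{bsm}\in\Un(3,3)(\bR)$ by
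\[
F^t(g)=C_t(s)^{-1}(\det g)^{(r+t)/2}\det(Ci+D)^{-t}\,|\det(Ci+D)|^{t-2s-3}.
\]
Identify $\mathfrak p^+\subset\mathrm{Lie}(G)_\bC$ with the holomorphic tangent space of the Hermitian half-space at $i\bid_3$. Sending $\beta_{jj'}$ to $(2\pi i)^{-1}\partial/\partial z_{j'j}$ attaches a Maass--Shimura operator $D_P\in\Sym(\mathfrak p^+)$ to each polynomial $P(\beta)$. Cayley's identity shows that $D_{\det}$ raises the weight of $C_tF^t$ by $2$ and multiplies its value at $1$ by $(-4\pi)^{-3}a(a-1)(a-2)$ \cite[Theorem 12.13, Lemma 13.9]{Sh00}. In our normalization this says
\begin{equation}\label{eq:raise}
D_{\det}F^t=F^{t+2}.
\end{equation}

Put $s_k=k+\frac{\epsilon-1}2$ and $t_k=3+2|s_k|$, so that \eqref{eq:crit} means $t_k\leq l_0$. We have $\det\beta_1=q_1q_2$, where $q_1=\beta_{31}\beta_{23}-\beta_{13}\beta_{32}$ and $q_2=\frac12(\beta_{12}-\beta_{21})$. Following \cite[\S3.3.1]{Liu}, put
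\[
P=\beta_{13}^{\frac{l_1-l_2+r_\Lambda}2}\beta_{31}^{\frac{l_1-l_2-r_\Lambda}2}\,q_1^{\frac{-l_1+l_2+l-l_0}2}q_2^{\frac{l_1+l_2-l-l_0}2},\qquad
P_k=P\cdot(\det\beta_1)^{\frac{l_0-t_k}2}.
\]
All exponents are non-negative integers. Define
\begin{equation}\label{eq:Iinf}
F_{k,\infty}=\chi_{s,\infty}(-\cc\Delta)\,D_{P_k}F^{t_k},\qquad
I_\infty(k)=c_\infty\,Z_\infty(F_{k,\infty},J\phi_\infty)\big|_{s=s_k}.
\end{equation}
The constant $c_\infty\in\bar\bQ^\times$ is arbitrary for part (i) of Theorem~\ref{thm:intro}, and will be chosen for part (ii).

Under $\Un(2)\subset\Sp(4,\bR)$, the pairs $(\beta_{13},\beta_{23})$ and $(\beta_{31},\beta_{32})$ span standard representations, and $q_1,q_2$ transform by the determinant. Counting degrees, we see that $F_{k,\infty}$ has weight $(l_1,l_2;l)$ for $H$. The connected centre of $H(\bR)$ acts on it by the inverse of its character on $\sigma$, and we include this condition in the word ``weight''.

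\begin{prop}\label{prop:arch}
The function $Z_\infty(F_{k,\infty},J\phi_\infty)$ is independent of $\chi$ and extends holomorphically to $\mathrm{Re}(s)>\frac{1-l_0}2$, a region containing $s_k$. If $l_1=l_2=l$, then with $\Gamma_\bC(s)=2(2\pi)^{-s}\Gamma(s)$,
\[
Z_\infty(F_{k,\infty},J\phi_\infty)\doteq\Gamma_\bC\big(s+\tfrac{3l-3}2\big)\,\Gamma_\bC\big(s+\tfrac{l+1}2\big)\,\Gamma_\bC\big(s+\tfrac{l-1}2\big)^2.
\]
\end{prop}

\begin{proof}
The function $\cB_\infty(hJ\phi_\infty)$ is supported on $\nu_h<0$. Up to an integration over a compact group, we may take $h=\dd(-1)\nn(xE_{33})\mm(y^{1/2},1)$ with $y=\diag(y_1,y_2)>0$ in $V_0(\bR)$. The measure is $\det(y_1)^{-3}y_2^{-2}dx\,dy$. Moving $\dd(-1)$ past $\gamma$ produces $\chi_\infty(-1)$, which cancels the dependence on $\chi$ in \eqref{eq:Iinf}. Put $\rho=uyu^*=\cc^{-1}\Tr\bS y_1+y_2$.

The element $\gamma$ lies in the Bruhat cell of rank one. The integral over $x$ is therefore $(\det y/\rho)^{s+3/2}$ times a Jacquet integral for $\SL(2,\bR)$, evaluated at $\diag(\rho^{1/2},\rho^{-1/2})$. It is thus entire in $s$ and, with $s'=\mathrm{Re}(s)$, it is $O\big((\det y)^{s'+3/2}\rho^{-\varepsilon}(1+\rho^{-2s'-2})\big)$ for any $\varepsilon>0$. Since $\cB_\infty$ is $O\big((\det y)^{l_0/2}e^{-\pi\cc\rho}\big)$, the integral over $y$ converges for $s'>\frac{1-l_0}2$.

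Now let $l_1=l_2=l$ and $\mathrm{Re}(s)\gg0$. Then $P_k\equiv\det^{(l-t_k)/2}$ modulo the linear forms vanishing on $V_1$. These forms correspond to $\mathfrak p^+\cap\mathrm{Lie}(H)_\bC$, which kills $J\phi_\infty$. By \eqref{eq:raise} we may therefore replace $D_{P_k}F^{t_k}$ by $F^l$. Put $z=x+i\rho$, $a=s+\frac{l+3}2$ and $b=a-l$. By \eqref{eq:rankone},
\[
Z_\infty\doteq\frac{(\cc\Delta)^s}{C_l(s)}\iint z^{-a}\,\bar z^{-b}\,e^{-2\pi i\cc\bar z}\det(y_1)^{a-3}y_2^{a-2}\,dx\,dy.
\]
Plancherel's formula, the gamma integral of the cone $y>0$, and the beta integral give in turn
\begin{align*}
\int_\bR z^{-a}\bar z^{-b}e^{-2\pi i\cc\bar z}dx&=\frac{i^{-l}(2\pi)^{a+b}}{\Gamma(a)\Gamma(b)}\int_\cc^\infty\lambda^{a-1}(\lambda-\cc)^{b-1}e^{-4\pi\lambda\rho}\,d\lambda,\\
\int_{y>0}\det(y_1)^{a-3}y_2^{a-2}e^{-4\pi\lambda\rho}dy&=\sqrt\pi\,\Gamma(a-\tfrac32)\Gamma(a-2)\Gamma(a-1)\,(\Delta/4)^{\frac32-a}(4\pi\lambda)^{4-3a},\\
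\int_\cc^\infty\lambda^{3-2a}(\lambda-\cc)^{b-1}d\lambda&=\cc^{3-a-l}\,\frac{\Gamma(b)\Gamma(a+l-3)}{\Gamma(2a-3)}.
\end{align*}
By the duplication formula, the double integral is $\doteq(16\pi\cc\Delta)^{-a}\pi^{5-l}\Gamma(a-2)\Gamma(a+l-3)/\Gamma(a)$. Hence $Z_\infty\doteq(2\pi)^{8-l-4a}\,\Gamma(a+l-3)\Gamma(a-1)\Gamma(a-2)^2$.
\end{proof}

\subsection{Big-cell sections supported near a point}
Let $v$ be a prime. For a Schwartz function $\Phi$ on $\Her_3(\cK_v)$, let $F_\Phi\in I_v(s)$ be the section supported on $Q\,\nb(\Her_3)$ with $F_\Phi(\nb(X))=\Phi(X)$. For $n\geq1$ put
\begin{gather*}
K_n=(1+v^n\bZ_v)\times(\bid_2+v^nM_2(\bZ_v)),\\
\bar K_n=\{m_{y,T}\,\nb(X):(y,T)\in K_n,\ X\in v^nV_0(\bZ_v)\}.
\end{gather*}
By \eqref{eq:action}, the map $(y,T,X)\mapsto(u^*u)\cdot m_{y,T}+X$ identifies $\bar K_n$ with a compact open neighbourhood of $u^*u$. Let $\Phi^\circ_n$ be equal to $\chi(y\det T)^{-1}$ on this neighbourhood and zero elsewhere. Since
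\begin{equation}\label{eq:xi}
\xi_s(m_{y,T})=\Xi\big(y^{-1}(\det T)^2\big)\,\chi_{s+3/2}(y\det T),
\end{equation}
the function $h\mapsto F_{\Phi^\circ_n}(\nb(u^*u)h)$ on $M'\bar N$ is the characteristic function of $\bar K_n$, provided that $\Xi$ is trivial on $1+v^n\bZ_v$.

\begin{prop}\label{prop:point}
Suppose that $\Xi$ is trivial on $1+v^n\bZ_v$, and that $\phi\in\sigma_v$ satisfies $\cB_v(\dd(x)h\phi)=\cB_v(\dd(x)\phi)$ for all $x\in\bQ_v^\times$ and $h\in\bar K_n$. Then
\[
Z_v(F_{\Phi^\circ_n},\phi)=\mathrm{vol}(\bar K_n)\int_{\bQ_v^\times}\psi(\cc x)\,\Xi(x)^2\chi_{s-3/2}(x)\,\cB_v(\dd(x)\phi)\,d^\times x.
\]
\end{prop}

\begin{proof}
The elements $\nn(xE_{33})m\bar n$ with $x\neq0$, $m\in M'$ and $\bar n\in\bar N$ parametrize a subset of full measure of $R\backslash H$. The invariant measure is $\delta(m)^{-1}dx\,dm\,d\bar n$. Replace $m$ by $\dd(x)m$, which contributes $|x|^{-4}$. By \eqref{eq:rankone}, $\gamma\,\nn(xE_{33})=q\,\nb(x^{-1}u^*u)$, where $q\in Q$ has $\nu_q=1$ and lower right block of determinant $x$. Thus $\xi_s(q)=\Xi(x)^{-1}\chi_{s+3/2}(x)^{-2}$, and \eqref{eq:xi} gives
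\[
F\big(\gamma\,\nn(xE_{33})\dd(x)m\bar n\big)=\Xi(x)^2\chi_{s+3/2}(x)\,F\big(\nb(u^*u)m\bar n\big).
\]
The formula follows from this and \eqref{eq:Bequiv}. The integral converges absolutely for $\mathrm{Re}(s)>\frac32$, because $\cB_v(\dd(x)\phi)$ is bounded and vanishes for large $|x|$.
\end{proof}

\begin{prop}\label{prop:ram}
Let $v\in S\setminus\{p,\infty\}$ and $\phi\in\sigma_v$. There are a $\bar\bQ$-linear combination $\phi'$ of translates $\nn(xE_{33})\phi$ and a characteristic function $\Phi_v$, both independent of $\chi$, such that $Z_v(F_{\Phi_v},\phi')\doteq\cB_v(\phi)$. The combination, the function $\Phi_v$ and the constant depend on $\phi$ only through its level.
\end{prop}

\begin{proof}
Take $j$ such that $\Xi$ and all the characters $\chi$ in Theorem~\ref{thm:intro} are trivial on $1+v^j\bZ_v$, and $\dd(1+v^j\bZ_v)$ fixes $\phi$. Let $\phi'$ be the average of $\psi(-\cc x)\nn(xE_{33})\phi$ over $x\in\cc^{-1}v^{-j}\bZ_v$. By \eqref{eq:Bequiv}, $\cB_v(\dd(x)\phi')$ equals $\cB_v(\phi)$ for $x\in1+v^j\bZ_v$ and vanishes otherwise. Take $\Phi_v=\Phi^\circ_n$, with $n\geq j$ so large that $\bar K_n$ fixes $\phi'$, and apply Proposition~\ref{prop:point}.
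\end{proof}

\subsection{The $U_p$-operators and ordinary vectors}\label{sec:ord}
In each of the groups $\GSp(4)$, $\GL(2)$ and $\GSp(4)\times_{\GL(1)}\GL(2)\subset H$ over $\bQ_p$, let $\cT$ be the diagonal torus, $\cU$ the standard maximal unipotent subgroup, and $\bar\cU$ its opposite. Call $\tau\in\cT$ \emph{dominant} if $\tau\,\cU(\bZ_p)\tau^{-1}\subset\cU(\bZ_p)$. For such $\tau$, let $U_\tau$ be the average of the operators $x\tau$ over $x\in\cU(\bZ_p)$. We write $\tau\to\infty$ when the values of all simple roots on $\tau$ tend to $0$ in $\bQ_p$.

The form $\varphi$ is \emph{$p$-ordinary} if, for $\tau=\diag(p^{m_1},p^{m_2},p^{-m_1},p^{-m_2})$ with $m_1\geq m_2\geq0$, it is an eigenvector of $U_\tau$ with eigenvalue of valuation $-m_1(l_1+1)-m_2(l_2-1)$. For $f$ and $\tau=\diag(p^m,p^{-m})$ the required valuation is $-ml$.

The part of $\Pi_p^{\cU(\bZ_p)}$ on which the $U_\tau$ are invertible embeds equivariantly in the Jacquet module. The characters of that module are, up to the modulus character, among the Weyl conjugates of a single character \cite[\S\S4.1, 6.3]{Ca}. Here the conjugates have distinct valuations, since $l_1-1>l_2-2>0$. So the ordinary vectors in $\Pi_p$ form a line, on which all the $U_\tau$ act through a character $\theta_\Pi$ of $\cT$. The same holds for $\pi_p$. These characters have algebraic values because $\varphi$ and $f$ are algebraic. Write
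\begin{align*}
\theta_\Pi\big(\diag(a_1,a_2,a_2/a_0,a_1/a_0)\big)&=|a_0^3a_1/a_2|^{1/2}\,\eta_1(a_1)\,\eta_2(a_2)\,\eta_3(a_0)^{-1},\\
\theta_\pi\big(\diag(a,d)\big)&=|a/d|^{1/2}\,\eta'_2(a)\,\eta'_1(d).
\end{align*}
The $\eta_i$ and $\eta'_i$ are the characters $\eta_{\Pi_p,i}$ and $\eta_{\pi_p,i}$ of \cite{Liu}, and $\Xi^{-1}=\eta_1\eta_2\eta'_1\eta'_2$ on $\bQ_p^\times$.

Let $\phi_p\in\sigma_p$ be the ordinary vector, and $\theta=\theta_\Pi\cdot\theta_\pi\,(\Xi^{-1}\circ\det)$ its character. Extend $\theta$ to $\cT\bar\cU$. Put
\[
\mu_0=\frac{\chi_{s+1/2}}{\eta_3\eta'_2},\qquad\mu_1=\frac{\chi_{s+1/2}}{\eta_2\eta'_1},\qquad\mu_2=\frac{\chi_{s+1/2}}{\eta_1\eta'_1},\qquad\mu_3=\frac{\chi_{s+1/2}}{\eta_3\eta'_1}.
\]
For $a_0\in\bQ_p^\times$ and $b=\begin{bsm}a_1&0\\x&a_2\end{bsm}$ put $\mu(a_0,b)=\mu_0(a_0)\mu_1(a_1)\mu_2(a_2)$. From \eqref{eq:action} and \eqref{eq:xi} we get
\begin{equation}\label{eq:chars}
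(\xi_s\theta\delta^{-1})(m_{a_0,b})=|a_1|\,\mu(a_0,b),\qquad\Xi(x)^2\chi_{s-3/2}(x)\,\theta(\dd(x))=\mu_3(x).
\end{equation}

\begin{prop}\label{prop:limit}
{\rm(1)} Let $\lambda$ be a linear form on $\sigma_p$. Suppose that $\lambda(x\tau\phi_p)=\lambda(\tau\phi_p)$ for all dominant $\tau$ and all $x$ in a fixed open subgroup $\cU'\subset\cU$. Then $\theta(\tau)^{-1}\lambda(\tau\phi_p)$ is eventually constant as $\tau\to\infty$.

{\rm(2)} For all $h$ in some neighbourhood of $1$ in $M\bar N$, all $x\in\bQ_p^\times$ and all dominant $\tau$, we have $\cB_p(\dd(x)h\tau\phi_p)=\cB_p(\dd(x)\tau\phi_p)$.
\end{prop}

\begin{proof}
(1) Let $\tau,\tau'$ be dominant elements that conjugate $\cU(\bZ_p)$ into $\cU'$. Then
\[
\theta(\tau')\lambda(\tau\phi_p)=\lambda(\tau U_{\tau'}\phi_p)=\lambda(\tau\tau'\phi_p),
\]
and the right side is symmetric in $\tau$ and $\tau'$.

(2) Let $T$ be the upper left $2\times2$ block of $h$, and put $z=u_0T\begin{bsm}0\\1\end{bsm}$. Then $z$ is near $1$ and $\imath(z)^{-1}T$ is lower triangular. So $h=\bt(z)h'$, with $h'$ near $1$ in the lower Borel subgroup of $H$. For all dominant $\tau$ the element $\tau^{-1}h'\tau$ stays near $1$, and so fixes $\phi_p$. The element $\bt(z)$ commutes with $\dd(x)$, and it preserves $\cB_p$ by \eqref{eq:Bequiv}.
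\end{proof}

Part (1) applies to every smooth linear form. By (2) and \eqref{eq:Bequiv} it also applies to $\cB_p$, and we denote the limit by $\cB_p^\ord$. The same proofs work for $\Pi_p$ and $\pi_p$ separately, so we may define
\begin{equation}\label{eq:dagger}
B^\dagger_{\bS,\Lambda}(\varphi)=\lim_{\tau\to\infty}\theta_\Pi(\tau)^{-1}B_{\bS,\Lambda}(\tau\varphi).
\end{equation}
Since $\cc$ is an integer, $W_\cc(\tau f)=W_\cc(U_\tau f)=\theta_\pi(\tau)W_\cc(f)$ for dominant $\tau$. For factorizable $\phi=\varphi\otimes f$ it follows that
\begin{equation}\label{eq:product}
\cB_p^\ord\prod_{v\nmid p\infty}\cB_v(\phi_v)=B^\dagger_{\bS,\Lambda}(\varphi)\,W_\cc(f).
\end{equation}

\subsection{The local zeta integral at $p$}
Fix $n$ so large that the $\eta_i$ and $\eta'_i$ are trivial on $1+p^n\bZ_p$ and Proposition~\ref{prop:limit}(2) holds on $\bar K_n$. This $n$ does not depend on $\chi$. For a Schwartz function $\Psi$ on $\bQ_p\times M_2(\bQ_p)$ put
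\[
\Psi^{a_0,b}(y,T)=\Psi(ya_0,Tb),\qquad\hat\Psi(y',T')=\iint\Psi(y,T)\,\psi(y'y+\Tr T'T)\,dy\,dT.
\]
Define $\Psi^\circ$ and $\Psi^\bullet$ by
\[
\Psi^\circ(y,T)=\bid_{K_n}(y,T)\,\chi(y\det T)^{-1},\qquad\widehat{\Psi^\bullet}(y,T)=\bid_{K_n}(y,T)\,\chi(y\det T).
\]

\begin{prop}\label{prop:unique}
Suppose that $\mathrm{Re}(s)$ is so large that the $\mu_i(p)$ have complex absolute value less than $1$. Let $D$ be a distribution on $\bQ_p\times M_2(\bQ_p)$ such that
\begin{equation}\label{eq:equiv}
D(\Psi^{a_0,b})=|a_1|^{-1}\mu(a_0,b)^{-1}D(\Psi)
\end{equation}
for all $a_0\in\bQ_p^\times$ and all invertible lower triangular $b$. Then $D(\Psi^\bullet)=\prod_{i=0}^2\gamma(0,\mu_i)^{-1}\cdot D(\Psi^\circ)$.
\end{prop}

\begin{proof}
We first show that $D=0$ if $D$ is supported on $y\det T=0$. Let $c_1,c_2$ be the columns of $T$. On the part of this set where $y\neq0$ and $c_2\neq0$, write $c_1=xc_2$. Unipotent $b$ act by translations in $x$, so there $D$ is the product of $dx$ with a distribution in $(y,c_2)$. Hence $b=\diag(p,1)$ multiplies it by $|p|^{-1}$. Since $\mu_1(p)\neq1$, \eqref{eq:equiv} forces $D$ to vanish on this part. Next, $b=\diag(1,p)$ acts trivially on the set $y\neq0$, $c_2=0$, and $\mu_2(p)\neq1$, so $D$ vanishes there as well. Finally, $a_0=p$ acts trivially on the set $y=0$, and $\mu_0(p)\neq1$. So $D=0$.

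For $g\in\GL(2,\bQ_p)$ consider the convergent integral
\[
\zeta\Psi(g)=\int\Psi(a_0,gb)\,\mu(a_0,b)\,dx\,d^\times a_0\,d^\times a_1\,d^\times a_2,\qquad b=\begin{bsm}a_1&0\\x&a_2\end{bsm}.
\]
The map $\zeta$ satisfies \eqref{eq:equiv} and takes values in a principal series of $\GL(2,\bQ_p)$. The open set $y\det T\neq0$ is equivariantly homeomorphic to the product of $\mathbb P^1(\bQ_p)$ with the group of pairs $(a_0,b)$. So the functions supported in it already map onto this principal series. By uniqueness of Haar measure, $D$ agrees on these functions with $D'\circ\zeta$ for some linear form $D'$. Applying the first paragraph to $D-D'\circ\zeta$, we get $D=D'\circ\zeta$ everywhere.

It remains to compare $\zeta\Psi^\bullet$ with $\zeta\Psi^\circ$. By Fourier inversion, the function $(a_0,a_1,a_2)\mapsto\int\Psi(a_0,gb)\,dx$ has Fourier transform $|\det g|^{-2}\int\hat\Psi(a_0,bg^{-1})\,dx$. Three applications of \eqref{eq:Tate} give
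\[
\prod_{i=0}^2\gamma(0,\mu_i)\cdot\zeta\Psi^\bullet(g)=|\det g|^{-2}\int\widehat{\Psi^\bullet}(a_0,bg^{-1})\,\mu(a_0,b)^{-1}dx\,da_0\,da_1\,da_2.
\]
Both the right side and $\zeta\Psi^\circ(g)$ vanish unless $gb\equiv\bid_2\bmod p^n$ for some $b$. Each $\mu_i$ agrees with $\chi$ on $1+p^n\bZ_p$, so for $g\equiv\bid_2\bmod p^n$ both are equal to $p^{-4n}\chi(\det g)^{-1}$. They lie in the same principal series, and are therefore equal.
\end{proof}

We can now choose the section at $p$. On $\Her_3(\cK_v)$ put $\hat\Phi(\beta)=\int\Phi(X)\psi(\Tr\beta X)\,dX$, where $dX=dX_0\,dy\,dT$. Define $(y_\beta,T_\beta)$ by $\Tr\beta X(y,T)=y_\beta y+\Tr T_\beta T$. If $\beta_1=X(y,T)$, then $y_\beta=\Delta y/2$, $T_\beta=2\cc^{-1}\,\tp T\bS$ and $\det\beta_1=\frac12\Delta y\det T$. Hence
\begin{equation}\label{eq:det}
y_\beta\det T_\beta=\Delta\det\beta_1.
\end{equation}
Let $\Omega$ be the set of $\beta$ with $(y_\beta,T_\beta)\in K_n$ and $\beta_0\in p^{n'}V_0(\bZ_p)$. We fix $n'\geq0$ so large that $\Delta\det\beta$ is a unit on $\Omega$. Define $\Phi_p$ by
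\begin{equation}\label{eq:Phip}
\hat\Phi_p(\beta)=\bid_\Omega(\beta)\,\chi_{s,p}(-\cc\Delta\det\beta).
\end{equation}

\begin{prop}\label{prop:Zp}
For $\mathrm{Re}(s)\gg0$,
\[
\lim_{\tau\to\infty}\theta(\tau)^{-1}Z_p(F_{\Phi_p},\tau\phi_p)\doteq\prod_{i=0}^3\gamma(0,\mu_i)^{-1}\cdot\cB_p^\ord.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:limit}(1), $Z^\ord(F)=\lim\theta(\tau)^{-1}Z_p(F,\tau\phi_p)$ exists for every $F\in I_p(s)$. The pairing $Z_p$ is invariant, and any given element of $\bar\cU$ eventually fixes $\tau\phi_p$. Therefore
\begin{equation}\label{eq:Zord}
Z^\ord(hF)=\theta(h)^{-1}Z^\ord(F)\qquad(h\in\cT\bar\cU).
\end{equation}
Taking $h\in\bar N$, we see that there is a distribution $D$ with
\[
Z^\ord(F_\Phi)=D(\Psi),\qquad\Psi(y,T)=\int_{V_0(\bQ_p)}\Phi(X_0+X(y,T))\,dX_0.
\]
Translating $F_\Phi$ by $m=m_{a_0,b}$ replaces $\Phi(X)$ by $\xi_s(m)\Phi(X\cdot m)$. By \eqref{eq:action}, it replaces $\Psi$ by $(\xi_s\delta^{-1})(m)\Psi^{a_0,b}$. So \eqref{eq:Zord} and \eqref{eq:chars} show that $D$ satisfies \eqref{eq:equiv}.

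For $\Phi=\Phi^\circ_n$ we have $\Psi=p^{-4n}\Psi^\circ$. In general $\hat\Psi(y_\beta,T_\beta)=\hat\Phi(\beta)$ for $\beta\in V_1$, so for $\Phi=\Phi_p$ we have $\Psi=\chi_s(-\cc)\Psi^\bullet$ by \eqref{eq:det}. Propositions~\ref{prop:unique} and~\ref{prop:point} now give
\[
Z^\ord(F_{\Phi_p})\doteq\chi_s(-\cc)\prod_{i=0}^2\gamma(0,\mu_i)^{-1}\cdot\lim_{\tau\to\infty}\int\psi(\cc x)\,\Xi(x)^2\chi_{s-3/2}(x)\,\frac{\cB_p(\dd(x)\tau\phi_p)}{\theta(\tau)}\,d^\times x.
\]
The function multiplying $\psi(\cc x)$ is invariant under an open subgroup of $\bZ_p^\times$ that does not depend on $\tau$. We may therefore restrict the integral to $|x|\leq p^j$, with $j$ large and independent of $\tau$. On this set $\dd(x)\tau\to\infty$ uniformly. By \eqref{eq:chars} and \eqref{eq:Tate}, the integral is eventually equal to
\[
\cB_p^\ord\int_{|x|\leq p^j}\psi(\cc x)\mu_3(x)\,d^\times x=\cB_p^\ord\,\mu_3(-\cc)^{-1}\gamma(0,\mu_3)^{-1}.
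\]
Finally, $\chi_s(-\cc)\mu_3(-\cc)^{-1}\doteq1$.
\end{proof}

\section{The Eisenstein measure}

\subsection{The choice of sections}\label{sec:choice}
For $(k,\chi)$ as in Theorem~\ref{thm:intro}, let $F=\bigotimes_vF_v$ be the following section. Outside $S$ it is spherical, with $F_v(1)=1$. At a finite $v\in S$ it is $F_{\Phi_v}$, with $\Phi_v$ from Proposition~\ref{prop:ram} or \eqref{eq:Phip}. At infinity it is $F_{k,\infty}$. Let $w_S\in H(\bA_f)$ have component $w$ at the finite places of $S$ and $1$ elsewhere. Put
\[
\cE_{k,\chi}(g,s)=d^S(s)\,E(gw_S^{-1};F).
\]

The level of $\cE_{k,\chi}$ away from $p$ can be taken independent of $(k,\chi)$, since there the $\Phi_v$ are fixed and $\chi$ has bounded conductor. At $p$ the series is invariant under $N(\bZ_p)$, because $\beta_0$ is integral on $\Omega$. It is also invariant under an open subgroup of $M(\bZ_p)$ independent of $(k,\chi)$. Indeed, if $m=\diag(A,D)$ is near $1$, then $mF_{\Phi_p}$ corresponds to the function with Fourier transform $\chi(\det A/\det D)\,\hat\Phi_p(A^{-1}\beta D)$. By \eqref{eq:Phip} this is $\hat\Phi_p(\beta)$.

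\subsection{The Fourier coefficients}
By strong approximation, an automorphic form $E'$ on $H$ of weight $(l_1,l_2;l)$ is determined by the classical vector-valued forms attached to it at the points $m\in M(\bA_f^p)$. These are functions of $z=x+iy\in V_0(\bC)$ with $y>0$. If $E'$ is nearly holomorphic, they have expansions
\[
\sum_{\beta'\in V_0(\bQ)}a\big(\beta',m,E';(\pi y)^{-1}\big)\,e^{2\pi i\Tr\beta'z},
\]
where each $a(\beta',m,E';Y)$ is a vector of polynomials in $Y$. Let $\vec P$ be the vector formed by a rational basis of the $\GL(2)$-module generated by $P$. For a measure $\mu$ on $\cG$ we write $\mu(k,\chi)$ for its value at $(\chi|\cdot|^k)_{\padic}$.

\begin{prop}\label{prop:FC}
The series $\cE_{k,\chi}(g,s)$ is entire in $s$. Its restriction $\cE_{k,\chi}$ to $H$ at $s=s_k$ is nearly holomorphic and algebraic, and
\[
a(\beta',m,\cE_{k,\chi};Y)=\sum_{\beta>0,\ \beta\in\Omega,\ \beta_0=\beta'}\mu_{\beta,m}(k,\chi)\,(\det\beta)^{\frac{t_k-3}2}\,\vec P_k(\beta,Y).
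\]
Here $\vec P_k$ is a vector of rational polynomials with $\vec P_k(\beta,0)=\vec P(\beta)(\det\beta_1)^{(l_0-t_k)/2}$. The $\mu_{\beta,m}$ are uniformly bounded measures on $\cG$, with values in a fixed finite extension of $\bQ_p$. Only finitely many of them are non-zero in each sum.
\end{prop}

\begin{proof}
The section $F'=w_S^{-1}F$ is supported at $p$ on $Qw\,\nn(\Her_3)$. So when $g_p=1$, the $\beta$-th Fourier coefficient of $E(g;F')$ is $\doteq\prod_vW_{\beta,v}(g_v)$ for every $\beta\in\Her_3(\cK)$, where
\[
W_{\beta,v}(g)=\int F'_v(w\,\nn(X)g)\,\psi(-\Tr\beta X)\,dX.
\]
For $m=\diag(A,D)\in Q$, a change of variables gives
\[
W_{\beta,v}(m)=\Xi(\det D)\,\chi_{s-3/2}(\det D/\det A)\,W_{\beta\cdot m,v}(1).
\]
At a finite $v\in S$ we have $W_{\beta,v}(1)=\hat\Phi_v(\beta)$. In particular only $\beta\in\Omega$ contribute, and these are non-degenerate. For non-degenerate $\beta$ we use two results of Shimura.

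At $v\notin S$, the product $d_v(s)W_{\beta,v}(1)$ is a polynomial with integer coefficients in $\Xi(v)\chi_s(v)^2|v|^3$. The polynomial depends only on $\beta$ and $v$. It is $1$ for almost all $v$, and it is $0$ unless $\beta$ lies in the dual lattice of $\Her_3(\mathcal O_{\cK,v})$ \cite[Theorem 13.6, Proposition 14.9]{Sh97}.

At infinity, the integral $W_{\beta,\infty}$ formed with $F^t$ is entire in $s$. For $t\geq3$ and $s=\pm\frac{t-3}2$ it vanishes unless $\beta>0$, and then
\begin{equation}\label{eq:Winf}
W_{\beta,\infty}\big(\nn(x)\mm(y^{1/2},1)\big)=(\det y)^{t/2}(\det\beta)^{s+\frac{t-3}2}\,e^{2\pi i\Tr\beta(x+iy)}
\end{equation}
\cite[(1.29), Theorem 4.2]{Sh82}. Moreover, the operator attached to a rational polynomial $P'$ multiplies $e^{2\pi i\Tr\beta z}$ by a rational polynomial in $\beta$ and $Y=(\pi y)^{-1}$, whose value at $Y=0$ is $P'(\beta)$ \cite[\S\S12--13]{Sh00}.

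Thus all Fourier coefficients of $\cE_{k,\chi}(g,s)$ are entire at the points $g=mg_\infty$, with $m$ in the Levi subgroup of $Q(\bA_f^p)$. The leading Laurent coefficient at a pole would vanish at these points, and hence everywhere by strong approximation. So there is no pole.

At $s=s_k$ we obtain the stated expansion, with
\[
\mu_{\beta,m}(k,\chi)\doteq\prod_{v\mid p\infty}\chi_{s_k,v}(-\cc\Delta\det\beta)\cdot\Big(d^S(s)\prod_{v\nmid p\infty}W_{\beta,v}(m_v)\Big)\Big|_{s=s_k}.
\]
By the product formula, the first factor is a value of $\chi_{s_k}$ on $\bA_f^{p,\times}$. For $x\in\bA_f^{p,\times}$, the number $\chi_{s_k}(x)$ is the value at $(k,\chi)$ of the Dirac measure at $x$, times the $p$-adic unit $|x|^{(\epsilon-1)/2}$. The values of $\Xi$ on ideles prime to $p\infty$ are algebraic $p$-adic units. All these units lie in one finite extension of $\bQ_p$. Finally, for $v\neq p$ the functions $\hat\Phi_v$ are fixed, have compact support, and take finitely many values, all algebraic. So $\mu_{\beta,m}$ is a finite combination of Dirac measures with uniformly bounded coefficients. It vanishes unless $\beta$ lies in a lattice depending on $m$, and the set of $\beta>0$ with given $\beta_0$ is bounded.
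\end{proof}

\subsection{The ordinary projection and the measure}
Put $U_p=p^{\kappa/2}\int_{N(\bZ_p)}x\,\dd(p)_p\,dx$, where $N(\bZ_p)$ has volume one. Left invariance under the rational element $\dd(p)$ gives, for $p$-integral $\beta'$,
\begin{equation}\label{eq:Up}
a(\beta',m,U_pE';Y)=a(p\beta',\dd(p)^{-1}m,E';pY).
\end{equation}
The other coefficients of $U_pE'$ vanish.

Let $M(p^e)$ be a principal congruence subgroup of $M(\bZ_p)$, with $e\geq1$, that fixes every $\cE_{k,\chi}$. For $j\geq e$ let $K(j)$ be the group $N(\bZ_p)M(p^e)\bar N(p^j\bZ_p)$. If $K(j+1)$ fixes $E'$, then $M(p^e)\bar N(p^j\bZ_p)$ fixes $\dd(p)E'$. Averaging $\dd(p)E'$ over $N(\bZ_p)$ is then the same as averaging it over $K(j)$, so $K(j)$ fixes $U_pE'$. Consequently $U_p^j\cE_{k,\chi}$ has level $K(e)$ at $p$ for all large $j$.

Let $\cM_H$ be the $\bar\bQ$-space of algebraic holomorphic forms on $H$ of weight $(l_1,l_2;l)$, of level $K(e)$ at $p$ and of the fixed level of \S\ref{sec:choice} away from $p$. Nearly holomorphic forms of given weight, degree and level form a finite-dimensional space \cite[Lemma 14.3]{Sh00}. So $\cM_H$ and the $\bar\bQ$-span of the $U_p^j\cE_{k,\chi}$, $j\geq0$, are finite-dimensional. Let $\cE^\ord_{k,\chi}$ be the component of $\cE_{k,\chi}$ in the sum of those generalized eigenspaces of $U_p$ on this span whose eigenvalues are $p$-adic units.

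\begin{prop}\label{prop:measure}
The forms $\cE^\ord_{k,\chi}$ lie in $\cM_H$. There is a measure $\cE$ on $\cG$, with values in $\cM_H\otimes\bar\bQ_p$, such that $\cE(k,\chi)=\cE^\ord_{k,\chi}$ for all $(k,\chi)$.
\end{prop}

\begin{proof}
The form $\cE^\ord_{k,\chi}$ is a combination of forms $U_p^j\cE_{k,\chi}$ with $j$ large, so it has level $K(e)$. By Proposition~\ref{prop:FC}, the coefficients of $\cE_{k,\chi}$ are $p$-adically bounded. By \eqref{eq:Up}, $U_p$ does not increase their supremum. Hence $U_p^{j!}\cE_{k,\chi}$ converges $p$-adically to $\cE^\ord_{k,\chi}$, and
\[
a(\beta',m,\cE^\ord_{k,\chi};Y)=\lim_{j\to\infty}a(p^{j!}\beta',m_j,\cE_{k,\chi};0),\qquad m_j=\dd(p)^{-j!}m,
\]
for $p$-integral $\beta'$. In particular $\cE^\ord_{k,\chi}$ is holomorphic.

For $\beta\in\Omega$ with $\beta_0=p^{j!}\beta'$, the quotient $\det\beta_1/\det\beta$ tends to $1$ uniformly as $j\to\infty$. The limit above is therefore $\lim_j\mu^{(j)}(k,\chi)$, where
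\[
\mu^{(j)}=\sum_{\beta>0,\ \beta\in\Omega,\ \beta_0=p^{j!}\beta'}(\det\beta)^{\frac{l_0-3}2}\,\vec P(\beta)\,\mu_{\beta,m_j}.
\]
These measures are independent of $(k,\chi)$ and uniformly bounded. They converge on the characters $(\chi|\cdot|^k)_{\padic}$, which span a dense space of continuous functions on $\cG$. So they converge weakly to a measure. Thus each Fourier coefficient of $\cE^\ord_{k,\chi}$ is interpolated by a measure. Finitely many of these coefficients form a system of coordinates on $\cM_H$, and they define $\cE$.
\end{proof}

\section{The $p$-adic $L$-function}

\subsection{The modified Euler factors and the Petersson norms}
In our situation the factors of Coates and Perrin-Riou \cite{CPR,Co} are, as in \cite[\S4.1]{Liu},
\begin{align}
E_p\big(s+\tfrac12,\tilde\Pi\times\tilde\pi\times\chi\big)&=\prod_{i=0}^3\gamma(0,\mu_i)^{-1},\label{eq:Ep}\\
E_\infty\big(s,\tilde\Pi\times\tilde\pi\times\chi\big)&=e^{-(4s+\kappa)\pi i/2}\,\Gamma_\bC\big(s+\tfrac\kappa2-2\big)\,\Gamma_\bC\big(s+\tfrac{l_1-l_2+l}2\big)\label{eq:Einf}\\
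&\qquad\times\Gamma_\bC\big(s+\tfrac{l_1+l_2-l}2-1\big)\,\Gamma_\bC\big(s+\tfrac{-l_1+l_2+l}2-1\big).\notag
\end{align}
At $s=s_k$ each $\mu_i(p)$ has negative $p$-adic valuation, by ordinarity and \eqref{eq:crit}, so \eqref{eq:Ep} has no pole there. Using Proposition~\ref{prop:limit}(1), put
\begin{equation}\label{eq:Pet}
\bfP(\varphi,\varphi)=\lim_{\tau\to\infty}\theta_\Pi(\tau)^{-1}\int_{[\GSp(4)]}\varphi(g)\,\varphi(gJ_\infty J_p\tau)\,\omega_\Pi(\nu_g)^{-1}dg,
\end{equation}
and define $\bfP(f,f)$ in the same way on $\GL(2)$.

\begin{prop}\label{prop:alg}
Let $E'\in\cM_H$, and let $\varphi'\in\Pi$ and $f'\in\pi$ be holomorphic and algebraic. Then
\[
\int_{[H]}E'(h)\,(\varphi'\otimes f')(hJ_\infty)\,dh\in\bar\bQ\cdot\bfP(\varphi,\varphi)\,\bfP(f,f).
\]
\end{prop}

\begin{proof}
By strong approximation, the integral is a finite $\bar\bQ$-linear combination of classical Petersson products for $\Sp(4)\times\SL(2)$. Each classical component of $E'$ is a finite sum of products of algebraic forms on the two factors. It is therefore enough to prove the analogous statements for $\GSp(4)$ and $\GL(2)$.

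Let $\cM\supset\cM^0$ be the $\GSp(4,\bA_f)$-modules of holomorphic forms and holomorphic cusp forms of weight $(l_1,l_2)$ on $[\GSp(4)]$. The algebraic forms give an invariant $\bar\bQ$-structure on $\cM$ \cite[\S\S9--10]{Sh00}, and on the submodule $\Pi_f$ generated by $\varphi$. We claim that the space of invariant pairings $\cM\times\Pi_f\to\bC$ has dimension at most one.

The constant term embeds $\cM/\cM^0$ in a sum of representations induced from the Klingen parabolic subgroup. In each of them the factor $\GL(1)$ of the Levi subgroup acts, after normalization, by a character of absolute value $|\cdot|^{j-2}$ with $j\geq l_2\geq3$. So no irreducible subquotient of $\cM/\cM^0$ is tempered at its unramified places. Since $\Pi$ is tempered, a pairing is determined by its restriction to $\cM^0$. The module $\cM^0$ is semisimple, and it contains $\tilde\Pi_f$ at most once because the discrete spectrum of $\GSp(4)$ has multiplicity one \cite[Theorem 7.4.1]{GT}. This proves the claim.

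The pairing $\int E'(g)\varphi'(gJ_\infty)\,dg$ is invariant, and $\bfP(\varphi,\varphi)\neq0$ is one of its values on algebraic forms. Composing its values on algebraic forms with a suitable $\bar\bQ$-linear map $\bC\to\bar\bQ$ gives a non-zero invariant pairing defined over $\bar\bQ$. By the claim the two pairings are proportional, which proves the statement for $\GSp(4)$.

The argument for $\GL(2)$ is the same. There the Satake parameters of a constituent of $\cM/\cM^0$ have a ratio of absolute value $v^{l-1}\geq v^2$, which is impossible for the unitary representation $\tilde\pi_v$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro}\,{\rm(i)} and {\rm(ii)}]
Modify $\phi=\varphi\otimes f$ as in Proposition~\ref{prop:ram} at each $v\in S\setminus\{p,\infty\}$. The result is $\phi'=\varphi\otimes f'$ with $f'$ algebraic. For an automorphic form $E'$ on $[H]$ put
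\[
\ell(E')=\frac1{\bfP(\varphi,\varphi)\bfP(f,f)}\lim_{\tau\to\infty}\theta(\tau)^{-1}\int_{[H]}E'(hw_S)\,\phi'(hJ_\infty\tau)\,dh.
\]
By Proposition~\ref{prop:limit}(1), the limit is attained at a $\tau$ depending only on the level of $E'$. By Proposition~\ref{prop:alg}, $\ell$ maps $\cM_H$ to $\bar\bQ$. So $\ell\circ\cE$ is a $\bar\bQ_p$-valued measure on $\cG$.

As in \eqref{eq:Zord}, we have $\ell\circ U_p=p^{\kappa/2}\theta(w\,\dd(p)w^{-1})^{-1}\ell$. This eigenvalue is a $p$-adic unit, because $\theta(\diag(p\bid_3,p^{-1}\bid_3))$ has valuation $-\kappa$ and $\theta(p\bid_6)$ is a root of unity. Hence
\[
(\ell\circ\cE)(k,\chi)=\ell(\cE^\ord_{k,\chi})=\ell(\cE_{k,\chi}).
\]

For $\mathrm{Re}(s)\gg0$, Theorem~\ref{thm:integral}, Propositions~\ref{prop:ram} and~\ref{prop:Zp}, and \eqref{eq:product} give
\begin{multline*}
\ell\big(\cE_{k,\chi}(\cdot,s)\big)\doteq\frac{B^\dagger_{\bS,\Lambda}(\varphi)W_\cc(f)}{\bfP(\varphi,\varphi)\bfP(f,f)}\,Z_\infty(F_{k,\infty},J\phi_\infty)\\
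\times E_p\big(s+\tfrac12,\tilde\Pi\times\tilde\pi\times\chi\big)\,L^S\big(s+\tfrac12,\tilde\Pi\times\tilde\pi\times\chi\big).
\end{multline*}
(If $\phi$ is not factorizable, write it as a sum of factorizable ordinary vectors of the same level.) The left side is entire. Evaluating at $s=s_k$ shows that a fixed $\bar\bQ^\times$-multiple of $\ell\circ\cE$ satisfies (i).

If $l_1=l_2=l$, then Proposition~\ref{prop:arch} gives $I_\infty(k)\doteq E_\infty(k+\frac\epsilon2,\tilde\Pi\times\tilde\pi\times\chi)$, since the exponential in \eqref{eq:Einf} does not depend on $k$. The appropriate choice of $c_\infty$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}\,{\rm(iii)}]
Write $\varphi=\varphi_p\otimes\varphi^p$. We first find $(\bS,\Lambda)$, with $p$ not split in $\cK$, such that the linear form $\lambda(\cdot)=B_{\bS,\Lambda}(\,\cdot\otimes\varphi^p)$ on $\Pi_p$ is non-zero.

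The representation $\Pi_p$ is a tempered constituent of a principal series, so it has type I, IIa, IIIa, IVa, Va, VIa or VIb \cite[Table A.1]{RS07}. Each of these has a non-zero Bessel functional for some anisotropic $\bS_0$ \cite[Theorem 6.2.2]{RS16}. Take a vector on which this functional is non-zero, and average it against $\psi(-\Tr\bS_0X)$ over a large lattice. This gives $\varphi'_p\neq0$ such that the Fourier coefficients of $\varphi'=\varphi'_p\otimes\varphi^p$ at the points $[A]$, $A\in\GL(2,\bA_f)$, are supported on matrices anisotropic over $\bQ_p$. By strong approximation one of them is non-zero, say the one of index $\bS>0$ at $[A]$.

Since $p$ is not split in $\cK$, we have $\bA_f^\times=\bQ_{>0}^\times\bQ_p^\times\Nm(\bA_{\cK,f}^\times)$. By strong approximation for $\SL(2)$, we can write $A=\imath(z)A_0A_1$, where $A_0\in\GL(2,\bQ)^+$ and the prime-to-$p$ part of $[A_1]$ fixes $\varphi^p$. After replacing $\bS$ by $\det(A_0)^{-1}\,\tp A_0\bS A_0$ and translating $\varphi_p'$, we may assume that $A=\imath(z)$. Fourier analysis on $\cK^\times\bR_{>0}\backslash\bA_\cK^\times$, together with \S\ref{sec:periods}, then gives $\Lambda$ with $B_{\bS,\Lambda}(\varphi')\neq0$. Multiplying $\bS$ by a power of $p$ that is congruent to $1$ modulo the level of $\varphi^p$ again only translates $\varphi'_p$. So we may assume that $\bS$ is $p$-integral. It is half-integral at the other primes because $\varphi^p$ is fixed by the integral unipotent matrices.

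Next we show that $B^\dagger_{\bS,\Lambda}(\varphi)\neq0$. By Proposition~\ref{prop:limit}(1),
\[
D(\Phi)=\lim_{\tau\to\infty}\theta_\Pi(\tau)^{-1}\int\Phi(g)\,\lambda(g\tau\varphi_p)\,dg
\]
defines a distribution on $\GSp(4,\bQ_p)$. It is right invariant under $\bar\cU$, and it transforms on the left under the Siegel unipotent radical by $\psi(\Tr\bS X)$. Let $K'$ be a compact open subgroup that is the product of $\cU(\bZ_p)$ and a small open subgroup of $\cT\bar\cU$. Then $D(\bid_{gK'})=\mathrm{vol}(K')\lambda(g\varphi_p)$, so $D\neq0$.

As $\cK_p^\times$ acts transitively on $\mathbb P^1(\bQ_p)$, the open set of $g$ with invertible lower right block is $R_\bS\cT\bar\cU$. On it, $D$ is the function $rb\mapsto\Lambda_\bS(r)\theta_\Pi(b)B^\dagger_{\bS,\Lambda}(\varphi)$. Now let $g$ lie outside this set, and let $x\neq0$ be a column vector killed by the transpose of its lower right block. Then $g^{-1}$ conjugates the unipotent elements with $X\in\bQ_p\,x\,\tp x$ into $\bar\cU$. The character $\psi(\Tr\bS X)$ is non-trivial on them, because $\tp x\bS x\neq0$. So no orbit in the complement carries a non-zero distribution with the equivariance of $D$. By \cite[Theorems 6.9 and 6.15]{BZ}, neither does the complement itself. Hence $B^\dagger_{\bS,\Lambda}(\varphi)\neq0$.

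Finally, let $f_0=\sum a_nq^n$, with $a_1=1$, be the $p$-ordinary form in $\pi$ that is new away from $p$. Write $\cc=\cc'p^j$ with $p\nmid\cc'$. The form $f(z)=f_0(\cc'z)$ is $p$-ordinary, algebraic and has the required invariance, and $W_\cc(f)$ is a non-zero multiple of $a_p^j\neq0$.
\end{proof}

\begin{thebibliography}{LPSZ}

\bibitem[Ag]{Ag} M.~Agarwal, \emph{$p$-adic $L$-functions for $\GSp(4)\times\GL(2)$}, Ph.D. thesis, University of Michigan, 2007.

\bibitem[BZ]{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem[Ca]{Ca} W.~Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995. See also D.~Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Soc. Math. France, 2010, Chapter VI.

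\bibitem[Co]{Co} J.~Coates, \emph{Motivic $p$-adic $L$-functions}, in: $L$-functions and arithmetic (Durham, 1989), Cambridge Univ. Press, 1991, 141--172.

\bibitem[CPR]{CPR} J.~Coates and B.~Perrin-Riou, \emph{On $p$-adic $L$-functions attached to motives over $\bQ$}, Adv. Stud. Pure Math. \textbf{17} (1989), 23--54.

\bibitem[Fu]{Fu} M.~Furusawa, \emph{On $L$-functions for $\GSp(4)\times\GL(2)$ and their special values}, J. Reine Angew. Math. \textbf{438} (1993), 187--218.

\bibitem[Ga]{Ga} P.~Garrett, \emph{Integral representations of Eisenstein series and $L$-functions}, in: Number theory, trace formulas and discrete groups (Oslo, 1987), Academic Press, 1989, 241--264.

\bibitem[GT]{GT} T.~Gee and O.~Ta\"ibi, \emph{Arthur's multiplicity formula for $\GSp_4$ and restriction to $\Sp_4$}, J. \'Ec. polytech. Math. \textbf{6} (2019), 469--535.

\bibitem[GJ]{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

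\bibitem[GR]{GR} A.~Graham and R.~Rockwood, \emph{Nearly higher Coleman theory and $p$-adic $L$-functions for $\GSp(4)\times\GL(2)$ and $\GSp(4)\times\GL(2)\times\GL(2)$}, arXiv:2411.04559.

\bibitem[Hi]{Hi} H.~Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms. I}, Invent. Math. \textbf{79} (1985), 159--195.

\bibitem[LR]{LR} E.~Lapid and S.~Rallis, \emph{On the local factors of representations of classical groups}, in: Automorphic representations, $L$-functions and applications: progress and prospects, de Gruyter, 2005, 309--359.

\bibitem[LLSS]{LLSS} J.-S. Li, D.~Liu, F.~Su and B.~Sun, \emph{Rankin--Selberg convolutions for $\GL(n)\times\GL(n)$ and $\GL(n)\times\GL(n-1)$ for principal series representations}, Sci. China Math. \textbf{66} (2023).

\bibitem[Liu1]{Liu} Z.~Liu, \emph{$p$-adic $L$-functions for $\GSp(4)\times\GL(2)$}, arXiv:2308.08533 (August 2023).

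\bibitem[Liu2]{Liu2} Z.~Liu, \emph{$p$-adic $L$-functions for $\GSp(4)\times\GL(2)$ II}, arXiv:2406.05847.

\bibitem[Lo]{Lo} D.~Loeffler, \emph{Spherical varieties and norm relations in Iwasawa theory}, arXiv:1909.09997.

\bibitem[LPSZ]{LPSZ} D.~Loeffler, V.~Pilloni, C.~Skinner and S.~L. Zerbes, \emph{Higher Hida theory and $p$-adic $L$-functions for $\GSp(4)$}, Duke Math. J. \textbf{170} (2021), 4033--4121.

\bibitem[LoRi]{LoRi} D.~Loeffler and \'O.~Rivero, \emph{On $p$-adic $L$-functions for $\GSp_4\times\GL_2$}, arXiv:2305.07707.

\bibitem[NPS]{NPS} M.~E. Novodvorsky and I.~I. Piatetski-Shapiro, \emph{Generalized Bessel models for a symplectic group of rank $2$}, Mat. Sb. \textbf{90} (1973), 246--256.

\bibitem[Pa]{Pa} A.~A. Panchishkin, \emph{A new method of constructing $p$-adic $L$-functions associated with modular forms}, Mosc. Math. J. \textbf{2} (2002), 313--328.

\bibitem[PS]{PS} A.~Pitale and R.~Schmidt, \emph{Integral representation for $L$-functions for $\GSp_4\times\GL_2$, II}, arXiv:0908.1611.

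\bibitem[RS1]{RS07} B.~Roberts and R.~Schmidt, \emph{Local newforms for $\GSp(4)$}, Lecture Notes in Math. 1918, Springer, 2007.

\bibitem[RS2]{RS16} B.~Roberts and R.~Schmidt, \emph{Some results on Bessel functionals for $\GSp(4)$}, Doc. Math. \textbf{21} (2016), 467--553.

\bibitem[Sa]{Sa} A.~Saha, \emph{Pullbacks of Eisenstein series from $\GU(3,3)$ and critical $L$-values for $\GSp(4)\times\GL(2)$}, Pacific J. Math. \textbf{246} (2010), 435--486.

\bibitem[Sh1]{Sh82} G.~Shimura, \emph{Confluent hypergeometric functions on tube domains}, Math. Ann. \textbf{260} (1982), 269--302.

\bibitem[Sh2]{Sh97} G.~Shimura, \emph{Euler products and Eisenstein series}, CBMS Regional Conf. Ser. in Math. 93, Amer. Math. Soc., 1997.

\bibitem[Sh3]{Sh00} G.~Shimura, \emph{Arithmeticity in the theory of automorphic forms}, Math. Surveys Monogr. 82, Amer. Math. Soc., 2000.

\bibitem[We]{We} A.~Weil, \emph{Fonction z\^eta et distributions}, S\'eminaire Bourbaki, Exp. 312, 1966.

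\end{thebibliography}

\end{document}
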